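\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ko}{\Bbbk}
\newcommand{\kA}{\mathfrak A}
\newcommand{\kF}{\mathcal F}
\newcommand{\bb}{\mathfrak b}
\newcommand{\hb}{\hat{\mathfrak b}}
\newcommand{\dd}{\mathbf d}
\newcommand{\pp}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\BT}{\textsf{BT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}

\usepackage{hyperref}

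\begin{document}

\title[Brick-tame matrix problems via traces]{Wild but brick-tame matrix problems\\ via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid in every characteristic, of the theorem of
Bodnarchuk and Drozd that \BT-boxes are brick-tame and, apart from trivial
cases, wild. A trace identity and a dimension count show that all bricks of a
given vector dimension arise from any one of them by adding scalars to a single
loop. Wildness is proved by one explicit representation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the tame--wild dichotomy \cite{Dr,CB}, a matrix problem whose
indecomposables do not fit into one-parameter families is as hard as the
classification of pairs of matrices up to simultaneous similarity. Its
\emph{bricks}, the representations whose endomorphisms are all scalar, may still
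be classifiable. This happens for the problems that describe simple vector
bundles on degenerate cubic curves \cite{BD03,BDG}. Bodnarchuk and Drozd
\cite{BD} explained the phenomenon by introducing \emph{\BT-boxes}. Their main
result \cite[Theorem~4.2]{BD} says that the bricks of a \BT-box form at most one
one-parameter family in each vector dimension, although the box is almost always
wild.

Their proof, the only one known to us, runs the reduction algorithm of Kleiner
and Roiter \cite{KR}. It pairs off superfluous arrows by changes of generators,
computes the box obtained by reducing an edge, and restores the \BT-form by
further regularizations. For wildness it uses three successive edge reductions
in one case and a known wild box in the other.

Here we prove the same theorem without leaving the given box. The idea is
already visible in the basic example of \cite{BD}.

\begin{exam}
Take the differential biquiver
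\[
\xymatrix{1\ar@(ul,dl)_{a_1}\ar@{..>}@/_/[rr]_{v}
&&2\ar@(ru,rd)^{a_2}\ar@/_/[ll]_{b}}
\qquad \pp a_1=bv,\quad \pp a_2=-vb,\quad \pp b=\pp v=0 .
\]
An endomorphism of a representation $(A_1,A_2,B)$ is a solution $(S_1,S_2,W)$ of
the linear system
\[
[S_1,A_1]=BW,\qquad [S_2,A_2]=-WB,\qquad S_1B=BS_2 .
\]
It has as many equations as unknowns, and the traces of the first two matrix
equations add up to $0=0$. For a brick the system has corank one, so there is no
other dependence. In other words, the tangent space to the isomorphism class is
the kernel of $\tr A_1+\tr A_2$. If the size of $A_1$ is nonzero in the ground
field, the line $(A_1+\la,A_2,B)$ is transversal to this hyperplane, so the
isomorphism classes of its points cover a dense open set. Any two such sets
meet. Hence every brick of this dimension is isomorphic to a point of the line.
\end{exam}

In characteristic $0$ this argument proves brick-tameness for all \BT-boxes. In
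characteristic $p$ one must also know that some coordinate of the vector
dimension is prime to $p$. We deduce this from an elementary lemma on
derivations of finite dimensional algebras. For wildness we write down one
representation over the free algebra, which serves for loops and for edges alike.

Several ingredients have a history. Counting dimensions and computing tangent
spaces to orbits are classical methods, due to Tits and Voigt (see
\cite{Ga1,Ga2}). For plane cubics, adding scalar matrices appears in \cite{BDG}
as tensoring with line bundles; there transitivity and coprimality are read off
from canonical forms. The identity $\pp^2a_i=0$ is exploited, for another
purpose, in \cite[Lemmas~4.3 and~4.4]{BD}; we read it as the cyclic symmetry
familiar from quivers with potentials \cite{Gi}. The chain of algebras in
Lemmas~\ref{divisible} and~\ref{gcd} is modelled on Belitski\u\i's algorithm
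\cite{Be,Se}, of which we keep only the sizes of the blocks. Finally, a nilpotent
operator with Jordan cells of several sizes is a standard tool for proving
wildness \cite{Dr,CB}.

Section~\ref{prelim} contains the notation and two general lemmas.
Section~\ref{bricks} recalls the definitions of brick-tame and wild boxes. The
theorem is stated and proved in Section~\ref{main}; the proof uses no result of
\cite{BD} or of the reduction theory of boxes. Section~\ref{coadj} records what
the explicit form of the family means for coadjoint orbits.

\section{Preliminaries}\label{prelim}

\subsection{Boxes and their representations}
The field $\ko$ is algebraically closed, and all representations are finite
dimensional. As in \cite{BD}, a (free normal) box $\kA$ is given by a finite
\emph{differential biquiver} $(Q,\pp)$. It has a set of vertices $I$, a set $Q_0$
of \emph{solid} arrows, of degree $0$, and a set $Q_1$ of \emph{dotted} arrows, of
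degree $1$. The differential $\pp$ of the graded path category $\ko Q$ has degree
$1$ and satisfies $\pp^2=0$ and $\pp(xy)=\pp(x)y+(-1)^{|x|}x\pp(y)$. We write $A$
for the category spanned by the solid paths.

The box is \emph{solid-triangular} if $Q_0$ can be ordered so that, for each
$x\in Q_0$, all solid arrows occurring in $\pp x$ precede $x$. A solid arrow $x$ is
\emph{superfluous} if $\pp x$ can be taken as one of the free dotted generators.
This is so whenever $\pp x$ is a nonzero linear combination of dotted arrows.

A \emph{representation} $M$ consists of spaces $M_i$ and linear maps
$M(x):M_i\to M_j$ for the solid arrows $x:i\to j$. Its \emph{vector dimension} is
$\dd=(d_i)$, where $d_i=\dim M_i$. A \emph{morphism} $S:M\to N$ is a tuple of
linear maps $S_i:M_i\to N_i$ for $i\in I$, and $S(v):M_i\to N_j$ for the dotted
arrows $v$ from $i$ to $j$, such that
\begin{equation}\label{mor}
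S_jM(x)-N(x)S_i=\sum c\,N(q)S(v)M(p)
\end{equation}
for every solid arrow $x:i\to j$. Here $\pp x=\sum c\,qvp$ with $c\in\ko$,
$v\in Q_1$ and solid paths $p,q$. Representations form a $\ko$-linear category.
The identity morphism $1$ has $S_i=1$ and $S(v)=0$. The only formula for
composition that we need is $(TS)_i=T_iS_i$.

\subsection{The tangent map}
Fix $\dd$ and take $M_i=N_i=\ko^{d_i}$. Let $R$ be the vector space of all
representations on these spaces, and $C$ the vector space of all tuples
$S=(S_i,S(v))$. Call $S$ \emph{non-degenerate} if every $S_i$ is invertible. Such
tuples form an open subset $C^\times\subset C$. For $M\in R$ define a linear map
$\delta=\delta_M:C\to R$ by
\[
(\delta S)(x)=S_jM(x)-M(x)S_i-\sum c\,M(q)S(v)M(p).
\]
Thus $\Ker\delta=\End M$.

\begin{lemma}\label{tangent}
Let $\kA$ be solid-triangular, $S\in C^\times$ and $M\in R$. There are unique
$S_*M,\,S^*M\in R$ for which $S$ is a morphism $M\to S_*M$ and a morphism
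$S^*M\to M$. The resulting maps $C^\times\times R\to R$ are regular, and their
tangent maps at $(1,M)$ send $(X,Y)$ to $Y+\delta X$ and to $Y-\delta X$
respectively.
\end{lemma}

\begin{proof}
Take the equations \eqref{mor} in the order of the arrows. Since the $S_i$ are
invertible, they determine each of $M,N$ from the other, by formulae regular on
$C^\times\times R$. Linearizing \eqref{mor} at $S=1$, $N=M$ gives the tangent maps.
\end{proof}

\subsection{Divisible algebras}
For brick-tameness this subsection is needed only in positive characteristic.
Fix an integer $g>1$. Call a finite dimensional algebra \emph{$g$-divisible} if
$g$ divides the dimensions of all its simple modules. An algebra has this
property if and only if its quotient by a nilpotent ideal has it.

\begin{lemma}\label{divisible}
Let $E$ be a $g$-divisible algebra, $B$ a finite dimensional $E$-bimodule, and
$\tau$ a linear form on $B$ with $\tau(e\beta)=\tau(\beta e)$ for all $e\in E$,
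$\beta\in B$. If $D:E\to B$ is a derivation with $\im D=\Ker\tau$, then $\tau=0$ and
the algebra $\Ker D$ is $g$-divisible.
\end{lemma}

\begin{proof}
We use induction on $\dim B$; the case $B=0$ is trivial. Suppose that $B$ has a
nonzero proper subbimodule $B'$. Let $\bar\tau$ be the form induced by $\tau$ on
$B/B'$ if $\tau(B')=0$, and the zero form otherwise. In both cases the derivation
$E\to B/B'$ has image $\Ker\bar\tau$. By induction, $\bar\tau=0$ and
$E'=D^{-1}(B')$ is $g$-divisible. The derivation $D:E'\to B'$ has image
$B'\cap\Ker\tau$. By induction again, $\Ker D$ is $g$-divisible and $\tau(B')=0$.
Together with $\bar\tau=0$ this gives $\tau=0$.

Now let $B$ be simple, so that $B=\Hom_\ko(U,W)$ for simple $E$-modules $U,W$. The
radical $J$ of $E$ annihilates $B$ on both sides. Hence $D(ere')=eD(r)e'$ for
$r\in J$, and $D(J)$ is a subbimodule. If $D(J)=B$, then $\tau=0$ and
$E=\Ker D+J$. So $\Ker D$ maps onto $E/J$ with nilpotent kernel, and we are done.
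If $D(J)=0$, we may replace $E$ by the semisimple algebra $E/J$. Then $D$ is inner:
$D(e)=ef-fe$ for some $f:U\to W$.

If $U\simeq W$, the codimension of $\im D$ is the dimension of the centralizer of
$f$ in $\End_\ko U$. It is at least $2$, because $\dim U>1$, and this contradicts
$\im D=\Ker\tau$. So $E=\End_\ko U\times\End_\ko W\times E''$. The unit of the second
factor acts on $B$ as $1$ from the left and as $0$ from the right, whence
$\tau=0$. Thus $D$ is onto. Since every $D(e)$ maps $\Ker f$ into $\im f$, the map
$f$ is injective or surjective. Accordingly, $\Ker D$ is the product of $E''$ and
the algebra of operators on $W$ preserving $\im f$, or of operators on $U$
preserving $\Ker f$. The latter algebra is block triangular, with blocks of sizes
$\min(\dim U,\dim W)$ and $|\dim U-\dim W|$, so it is $g$-divisible.
\end{proof}

\section{Bricks}\label{bricks}

A representation $M$ is a \emph{brick} if $\dim\End M=1$. For an algebra $\Sigma$,
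let $\add\Sigma$ be the category of finitely generated projective right
$\Sigma$-modules. A functor $\kF:A\to\add\Sigma$ assigns to each $\Sigma$-module $U$
the representation $\kF^*(U)=\kF\otimes_\Sigma U$ of $\kA$. To define such a
functor, it suffices to give a matrix over $\Sigma$ for each solid arrow, with
compatible sizes.

\begin{defin}[\cite{BD}]
A \emph{rational family of bricks} is a functor $\kF:A\to\add\ko[t,f^{-1}]$,
$0\ne f\in\ko[t]$, such that $\kF^*$ takes the one-dimensional modules to pairwise
non-isomorphic bricks. These bricks, and those isomorphic to them, \emph{belong}
to $\kF$. The box is \emph{brick-tame} if, in each vector dimension, finitely many
such families contain all but finitely many isomorphism classes of bricks.
\end{defin}

\begin{defin}[\cite{Dr,CB}]
The box is \emph{wild} if there is a functor
$\kF:A\to\add\ko\langle y_1,y_2\rangle$ such that $\kF^*$ preserves
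indecomposability and takes non-isomorphic modules to non-isomorphic
representations.
\end{defin}

\section{\BT-boxes}\label{main}

\begin{defin}[\cite{BD}]
A solid-triangular box is a \emph{\BT-box} if it has the following structure.
Each vertex $i$ carries a \emph{distinguished} solid loop $a_i$. The set $\bb$ of
the remaining solid arrows has an injection $b\mapsto\tilde b$ into $Q_1$ that
reverses directions. Finally,
\begin{equation}\label{bt}
\pp a_i=\sum_{b\in\bb\text{ ending at }i}b\tilde b\;-
\sum_{b\in\bb\text{ starting at }i}\tilde bb .
\end{equation}
\end{defin}

Once a vertex $i$ is chosen, we write $M[\la]$ for the representation obtained
from $M$ by replacing $M(a_i)$ with $M(a_i)+\la\cdot1$, where $\la\in\ko$.

\begin{theorem}[Bodnarchuk--Drozd]\label{theo}
Let $\kA$ be a \BT-box.
\begin{enumerate}
\item $\kA$ is brick-tame. If there are bricks of vector dimension $\dd$, they all
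belong to a single rational family of bricks $\kF_\dd:A\to\add\ko[t]$.
\item If $(I,Q_0)$ is connected, no arrow is superfluous and $A\ne\ko[t]$, then
$\kA$ is wild.
\end{enumerate}
\end{theorem}

We shall see that $\kF_\dd$ can be taken to be $M[t]$, for any brick $M$ of
dimension $\dd$ and any vertex $i$ with $d_i\ne0$ in $\ko$.

\begin{remk}
In \cite{BD} the exception in (2) is written $\kA=\ko[t]$. It has to be read as
$A=\ko[t]$, as it is in the proof given there, since adjoining dotted loops to
$\ko[t]$ does not change the isomorphism classes of representations.
\end{remk}

In the lemmas below $\kA$ is a \BT-box.

\begin{lemma}\label{rotation}
No distinguished loop occurs in the differential of a solid arrow. Hence the
morphisms $M\to N$ and the morphisms $M[\la]\to N[\la]$ are the same tuples. In
particular, if $M$ is a brick, so is $M[\la]$.
\end{lemma}

\begin{proof}
Put $\hb=\{b,\tilde b\mid b\in\bb\}$ and $\tilde{\tilde b}=b$. The equality
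$\pp^2\sum_ia_i=0$ reads
\[
\sum_{x\in\hb}(-1)^{|x|}\pp(x)\,\tilde x=-\sum_{y\in\hb}y\,\pp(\tilde y).
\]
Suppose that a path $yw$, with $y$ an arrow, occurs in $\pp x$ for some
$x\in\hb$. Then $yw\tilde x$ occurs on the left, so it occurs on the right. This
means that $y\in\hb$ and that $w\tilde x$ occurs in $\pp\tilde y$. Repeating the
step brings each arrow of $w$ to the leftmost place, so all of them lie in $\hb$.
For the differentials $\pp a_i$ the claim is clear from \eqref{bt}. Consequently,
neither side of \eqref{mor} changes when $M,N$ are replaced by $M[\la],N[\la]$.
\end{proof}

Define a linear form on $R$ by $\tau(N)=\sum_j\tr N(a_j)$.

\begin{lemma}\label{trace}
For every $M\in R$ we have $\tau\delta_M=0$. If $M$ is a brick, then
$\im\delta_M=\Ker\tau$.
\end{lemma}

\begin{proof}
By \eqref{bt},
\[
\tau(\delta S)=\sum_j\tr[S_j,M(a_j)]
-\sum_{b\in\bb}\big(\tr M(b)S(\tilde b)-\tr S(\tilde b)M(b)\big)=0 .
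\]
Matching $M(a_j)$ with $S_j$ and $M(b)$ with $S(\tilde b)$ shows that
$\dim C\ge\dim R$. For a brick, therefore,
$\dim\im\delta=\dim C-1\ge\dim R-1=\dim\Ker\tau$.
\end{proof}

\begin{lemma}\label{distinct}
Let $d_i\ne0$ in $\ko$. If there is a non-degenerate morphism
$S:M[\la]\to M[\mu]$, then $\la=\mu$.
\end{lemma}

\begin{proof}
We may assume that $\la=0$. For any morphism $T:M\to M[\nu]$, the element
$\delta T$ equals $\nu T_i$ at $a_i$ and vanishes at the other arrows. So
$\nu\tr T_i=0$ by Lemma~\ref{trace}. Apply this to the composition of $r$ copies
of $S$,
\[
M\to M[\mu]\to M[2\mu]\to\dots\to M[r\mu].
\]
We get $r\mu\tr S_i^r=0$ for all $r$, that is, $\mu\tr\big(S_if'(S_i)\big)=0$ for
all $f\in\ko[t]$. Choose $f$ with $f\equiv t/\rho\pmod{(t-\rho)^2}$ for each
eigenvalue $\rho$ of $S_i$. Then all eigenvalues of $S_if'(S_i)$ equal $1$, and
$\mu d_i=0$.
\end{proof}

The next lemma provides a vertex with $d_i\ne0$ in $\ko$. In characteristic $0$ it
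can be skipped.

\begin{lemma}\label{gcd}
If $M$ is a brick, the greatest common divisor $g$ of the numbers $d_i$ is $1$.
\end{lemma}

\begin{proof}
Suppose that $g>1$. By Lemma~\ref{rotation}, there is a triangular order
$x_1,\dots,x_m$ of $Q_0$ in which $x_m$ is the distinguished loop at a vertex where
$M$ is nonzero. For $S\in C$ put $\bar S=(S_i)\in\Gamma=\prod_i\End_\ko M_i$. Let
\[
C_r=\{S\in C\mid \delta S\text{ vanishes at }x_1,\dots,x_r\},\qquad
E_r=\{\bar S\mid S\in C_r\}.
\]
Then $E_0=\Gamma$ is a $g$-divisible algebra. Fix $r\ge1$, and write
$x=x_r:i\to j$ and $B=\Hom_\ko(M_i,M_j)$. We claim that
\[
\La=\{(\bar S,(\delta S)(x))\mid S\in C_{r-1}\}
\]
is a subalgebra of the trivial extension $\Gamma\oplus B$, in which $B^2=0$.

Since $\La$ is a subspace containing $1$, it is enough to multiply elements given
by non-degenerate $S,T\in C_{r-1}$. The representations $L=S^*M$ and $N=T_*M$ agree
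with $M$ at $x_1,\dots,x_{r-1}$, by their construction in Lemma~\ref{tangent}.
Hence the equations \eqref{mor} for $S:L\to M$, $T:M\to N$ and their composition
$TS$ give $TS\in C_{r-1}$ and
\[
(\delta S)(x)=S_j\beta,\qquad (\delta T)(x)=\gamma T_i,\qquad
(\delta(TS))(x)=T_jS_j\beta+\gamma T_iS_i ,
\]
where $\beta=M(x)-L(x)$ and $\gamma=N(x)-M(x)$. This proves the claim.

The first projection maps $\La$ onto $E_{r-1}$ with nilpotent kernel. The second
is a derivation $D:\La\to B$ with kernel $E_r$. We know that $\im\delta=\Ker\tau$.
So $D$ is onto for $r<m$, as the trace can be adjusted at $x_m$, while for $r=m$
its image consists of the traceless matrices. Lemma~\ref{divisible}, applied with
the zero form, shows in turn that $E_1,\dots,E_{m-1}$ are $g$-divisible. For $r=m$
it shows that the trace vanishes on $B$, which is absurd.
\end{proof}

For wildness we need a piece of linear algebra. Given a module $U$ over
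$\Sigma=\ko\langle y_1,y_2\rangle$, put
\[
P=P^1\oplus P^2\oplus P^3,\qquad P^m=\bigoplus_{-m\le j<m}U^m_j ,
\]
where $U^m_j$ is a copy of $U$ placed in degree $j$. Define four operators on $P$
by listing their nonzero entries:
\begin{align*}
z&:U^m_j\xrightarrow{1}U^m_{j+1}\quad(j<m-1),&
\xi&:U^m_{-m}\xrightarrow{1}U^{m+1}_{-m-1}\quad(m=1,2),\\
\theta&:U^m_j\xrightarrow{1}U^m_{j-1}\quad(j+m\text{ odd}),&
\eta&:U^{m+1}_{m}\xrightarrow{y_m}U^m_{m-1}\quad(m=1,2).
\end{align*}
In the following picture the rows are $P^1,P^2,P^3$, the horizontal arrows are
$z$, and the slanted arrows are $\xi$ and $\eta$:
\[
\xymatrix@R=1.2em@C=1.6em{
&&U\ar[r]\ar[dl]_1&U\\
&U\ar[r]\ar[dl]_1&U\ar[r]&U\ar[r]&U\ar[ul]_{y_1}\\
U\ar[r]&U\ar[r]&U\ar[r]&U\ar[r]&U\ar[r]&U\ar[ul]_{y_2}}
\]
The operator $z$ has degree $1$, the other three have degree $-1$, and
\begin{equation}\label{rel}
\theta z+z\theta=1,\qquad \xi z=0,\qquad z\eta=0 .
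\end{equation}
Set $\alpha=2\theta+\xi+\eta$. We use the same letters for the operators on the
space $P'$ built from a second module $U'$.

\begin{lemma}\label{pair}
Let $T,v:P\to P'$ be linear maps with
\begin{equation}\label{loop}
Tz=zT,\qquad T\alpha-\alpha T=zv-vz .
\end{equation}
Then $T$ has no components of negative degree, and its component of degree $0$ is
diagonal, with all twelve entries equal to one $\Sigma$-homomorphism $s:U\to U'$.
\end{lemma}

\begin{proof}
Denote by $T_e,v_e$ the components of degree $e$. Each $T_e$ commutes with $z$. So
its block $P^m\to P'^{\,l}$ is determined by its restriction to $U^m_{-m}$, whose
image has degree $e-m$ and is killed by $z^{2m}$. If the block is nonzero, then
$e-m\ge-l$ and $e+m\ge l$, that is, $e\ge|l-m|$. Thus $T_e=0$ for $e<0$, and $T_0$
is diagonal, with one and the same entry $s_m$ along $P^m$. In degree $-1$ the
second equation now reads
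\[
T_0\alpha-\alpha T_0=zv_{-2}-v_{-2}z .
\]
Take a block $P^m\to P'^{\,l}$ of this equation with $|l-m|=1$, and add up all its
entries, as maps $U\to U'$. An entry $U^m_j\to U'^{\,l}_{j-2}$ of $v_{-2}$ has
$2-l\le j\le m-1$, so $-m\le j-1<l$. Hence it appears exactly once in $zv_{-2}$ and
once in $v_{-2}z$, and the sum on the right is $0$. The sum on the left is
$s_{m+1}-s_m$ for the block $P^m\to P'^{\,m+1}$, and $s_my_m-y_ms_{m+1}$ for the
block $P^{m+1}\to P'^{\,m}$. So $s_1=s_2=s_3$, and this map commutes with $y_1$ and
$y_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo}]
(1) Let $M\in R$ be a brick. Choose a vertex $i$ with $d_i\ne0$ in $\ko$
(Lemma~\ref{gcd}). By Lemmas~\ref{rotation} and~\ref{distinct}, the $M[\la]$ are
pairwise non-isomorphic bricks. Thus $\kF_\dd=M[t]$ is a rational family of bricks
over $\ko[t]$.

Let $N\in R$ be any brick. Consider the two regular maps
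$C^\times\times\ko\to R$ given by
\[
(S,\la)\mapsto S_*(M[\la]),\qquad (S,\la)\mapsto S^*(N[\la]).
\]
By Lemmas~\ref{tangent} and~\ref{trace}, the image of either tangent map at
$(1,0)$ contains $\Ker\tau$. It also contains the derivative in $\la$, on which
$\tau$ takes the value $d_i\ne0$. So both tangent maps are onto. Both maps are
therefore dominant, their images contain dense open subsets of $R$, and these
subsets meet. Composing through a common point gives a non-degenerate morphism
from some $M[\la']$ to some $N[\la'']$. By Lemma~\ref{rotation} it is also a
morphism $S:M[\la]\to N$, where $\la=\la'-\la''$.

Exchanging the roles of $M$ and $N$, we also get a non-degenerate morphism
$T:N\to M[\mu]$ for some $\mu$. Lemma~\ref{distinct}, applied to $TS$, gives
$\la=\mu$. Now $TS$ and $ST$ are nonzero endomorphisms of bricks, hence nonzero
scalars. Therefore $N\simeq M[\la]$.

\medskip
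(2) The hypotheses imply that $\bb\ne\emptyset$. Let $b$ be the first arrow of
$\bb$ in a triangular order. By Lemma~\ref{rotation}, $\pp b$ contains no solid
arrows. As $b$ is not superfluous, $\pp b=0$. For a $\Sigma$-module $U$ define
$M=\kF^*(U)$ as follows. Place $P$ at the ends of $b$, and set $M(b)=z$ and
\begin{align*}
&M(a_i)=\alpha&&\text{if $b$ is a loop at $i$},\\
&M(a_i)=\theta+\xi,\quad M(a_j)=\theta+\eta&&\text{if $b:j\to i$ with $j\ne i$}.
\end{align*}
All other spaces and maps are zero. These are matrices over $\Sigma$, so they do
define a functor $\kF:A\to\add\Sigma$.

Let $S:\kF^*(U)\to\kF^*(U')$ be a morphism. We claim that $S$ has the same
component $T$ at both ends of $b$, and that $T$ and $v=S(\tilde b)$ satisfy
\eqref{loop}. For a loop this is just \eqref{mor}. For an edge, \eqref{mor} gives
$S_iz=zS_j$ and
\[
S_i(\theta+\xi)-(\theta+\xi)S_i=zv,\qquad
S_j(\theta+\eta)-(\theta+\eta)S_j=-vz .
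\]
Multiply the first of these two equations by $z$ on the right, the second by $z$
on the left, and add. By \eqref{rel} and $S_iz=zS_j$, the result is $S_i-S_j=0$.
The sum of the two equations is then the second equation of \eqref{loop}.

So Lemma~\ref{pair} assigns to $S$ a homomorphism $s:U\to U'$. Taking the degree
$0$ part of maps without negative components respects products and identities.
Hence $\kF^*(U)\simeq\kF^*(U')$ implies $U\simeq U'$. Finally, suppose that
$\kF^*(U)$ is a direct sum of two nonzero representations, and let $S$ be the
projector onto one of them. Then $T$ and $1-T$ are nonzero idempotents, so neither
is nilpotent, and neither can have zero component in degree $0$. Thus $s$ is an
idempotent different from $0$ and $1$, and $U$ is decomposable.
\end{proof}

\section{\BT-boxes and coadjoint action}\label{coadj}

Let $\La$ be a basic finite dimensional algebra with a complete set of primitive
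orthogonal idempotents $e_i$, and let $P=\bigoplus_i(\La e_i)^{d_i}$. Bodnarchuk
and Drozd \cite[Section~5]{BD} identify the orbits of $\Aut_\La P$ on
$(\End_\La P)^*$ with the isomorphism classes of representations of dimension
$\dd$ of a \BT-box. Reduction modulo the radical maps $\End_\La P$ onto a product
of matrix algebras of sizes $d_i$. Let $\chi_i$ be the trace of the $i$-th
component. Under their identification, adding $\la$ to the loop $a_i$ means adding
$\la\chi_i$ to the linear form. The proof above therefore makes
\cite[Corollary~5.2]{BD} explicit.

\begin{coro}
Let $\varphi\in(\End_\La P)^*$ be a brick. Then the numbers $d_i$ have greatest
common divisor $1$. If $d_i\ne0$ in $\ko$, the line $\varphi+\ko\chi_i$ consists of
bricks and meets every coadjoint orbit of bricks exactly once.
\end{coro}

\begin{thebibliography}{99}

\bibitem{Be} G.~Belitski\u\i, \emph{Normal forms in matrix spaces}, Integral
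Equations Operator Theory \textbf{38} (2000), 251--283.

\bibitem{BD03} L.~Bodnarchuk and Yu.~Drozd, \emph{Stable vector bundles over
cuspidal cubics}, Cent. Eur. J. Math. \textbf{1} (2003), 650--660.

\bibitem{BD} L.~Bodnarchuk and Yu.~Drozd, \emph{One class of wild but brick-tame
matrix problems}, arXiv:0903.4374.

\bibitem{BDG} L.~Bodnarchuk, Yu.~Drozd and G.-M.~Greuel, \emph{Simple vector
bundles on plane degenerations of an elliptic curve}, arXiv:0903.4966.

\bibitem{CB} W.~Crawley-Boevey, \emph{On tame algebras and bocses}, Proc. London
Math. Soc. (3) \textbf{56} (1988), 451--483.

\bibitem{Dr} Yu.~Drozd, \emph{Tame and wild matrix problems}, in: Representation
Theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980, 242--258.

\bibitem{Ga1} P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math.
\textbf{6} (1972), 71--103.

\bibitem{Ga2} P.~Gabriel, \emph{Finite representation type is open}, in:
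Representations of Algebras, Lecture Notes in Math. \textbf{488}, Springer, 1975,
132--155.

\bibitem{Gi} V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem{KR} M.~Kleiner and A.~Roiter, \emph{Representations of differential
graded categories}, in: Representations of Algebras, Lecture Notes in Math.
\textbf{488}, Springer, 1975, 316--339.

\bibitem{Se} V.~Sergeichuk, \emph{Canonical matrices for linear matrix problems},
Linear Algebra Appl. \textbf{317} (2000), 53--102; arXiv:0709.2485.

\end{thebibliography}

\end{document}
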